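# Duality for clans: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frey has extended Gabriel–Ulmer duality to a duality between Cauchy complete clans and *clan-algebraic categories*, which are locally finitely presentable categories carrying a suitable weak factorization system. We give a short proof of his theorem from textbook facts. It needs neither the fat small object argument nor semi-simplicial resolutions.

## 1 Introduction

By *Gabriel–Ulmer duality* [GU71], a small category with finite limits can be recovered from its category of set-valued models, and the categories of models which arise are the locally finitely presentable (l.f.p.) ones. *Clans* are theories of a more general kind, in which pullbacks are required only of certain 'display maps', thought of as dependent sorts. The display maps generate a weak factorization system (w.f.s.) on the category of models. Frey [Fre25, Theorem 6.19] proved that this gives a contravariant biequivalence

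$$\mathsf{Clan}_{\mathsf{cc}}^{\mathsf{op}}\;\simeq\;\mathsf{ClanAlg}\tag{1.1}$$

between Cauchy complete clans (Definition 2.1) and clan-algebraic categories (Definition 5.1).

His proof, the only one we know of, has two long parts.

1. To recover a clan from its models, he develops a version of the *fat small object argument* of Makkai, Rosický and Vokřínek [MRV14], using poset-indexed cell complexes and a decomposition formula for colimits. He combines it with presentations of slice and coslice categories by clans.
2. To recover a clan-algebraic category from its clan, he resolves every model by a truncated semi-simplicial *nice diagram*, and follows the resolution through a nerve–realization adjunction. This takes nine further lemmas.

We prove (1.1) in full as Theorem 5.4, replacing each part by one observation.

1. Starting from a representable model, the *ordinary* small object argument only produces filtered colimits of generating maps (Proposition 4.2). No information about the shape of these colimits is needed, so the proof is a short induction.
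2. A clan-algebraic category, viewed inside the category of models of its clan, is *closed under subobjects* (proof of Theorem 5.3). It therefore contains the equivalence relations whose quotients we want to take, and they need not be resolved.

We also obtain the underlying biadjunction directly from the Yoneda lemma, so that the universal property of the category of models as a cocompletion is not needed.

### 1.1 Structure of the paper

Section 2 recalls clans and their models, and Section 3 constructs the biadjunction (Proposition 3.3). Section 4 shows that its counit is an equivalence at Cauchy complete clans (Theorem 4.3). Section 5 shows that categories of models are clan-algebraic and that the unit is an equivalence at every clan-algebraic category, and deduces the duality.

Appendix A states the standard results that we use and proves two elementary facts about compact objects. No result of [Fre25] or [MRV14] is assumed.

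### 1.2 Acknowledgements

The theorem, the notions occurring in it, and the plan of finding the fixed points of a biadjunction are Frey's. The proof of Theorem 5.2 is a rearrangement of his. Section 4 shares two steps with [MRV14], and the proof of Theorem 5.3 adapts a classical pattern of argument. Remarks 4.4 and 5.5 give the details.

## 2 Clans

**Definition 2.1.** A *clan* is a small category $\mathcal T$ with a terminal object $1$ and a class of *display maps*, subject to two conditions.

1. The class is closed under composition, and contains the isomorphisms and all arrows into $1$.
2. Every display map has a pullback along every arrow with the same codomain, and this pullback is again a display map.

The 2-category $\mathsf{Clan}$ has as 1-cells the functors preserving $1$, display maps and their pullbacks, and as 2-cells all natural transformations. A clan is *Cauchy complete* if its idempotents split and its display maps are closed under retracts. These clans span a full sub-2-category $\mathsf{Clan}_{\mathsf{cc}}$.

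The notion goes back to Taylor [Tay87] and the name to Joyal [Joy17]. We mostly work in $\mathcal C=\mathcal T^{\mathsf{op}}$, whose distinguished arrows are called *codisplay maps*. Thus $\mathcal C$ has an initial object $0$, and for every codisplay map $e$ and arbitrary $a$ it has a *codisplay pushout*

$$\begin{array}{ccc}
I&\xrightarrow{\;e\;}&J\\
{\scriptstyle a}\big\downarrow&&\big\downarrow\\
D&\longrightarrow&D+_IJ
\end{array}\tag{2.1}$$

in which the lower arrow is codisplay.

### 2.1 Models

**Definition 2.2.** A *model* of $\mathcal T$ is a presheaf $A$ on $\mathcal C$ such that $A(0)$ is a singleton and

$$A(D+_IJ)\longrightarrow A(D)\times_{A(I)}A(J)$$

is bijective for every codisplay pushout (2.1). The models span a full subcategory $\mathcal T\text{-}\mathsf{Mod}$ of $[\mathcal T,\mathsf{Set}]$.

**Remarks 2.3.**

(a) By (A1), $\mathcal T\text{-}\mathsf{Mod}$ is l.f.p., and its limits and filtered colimits are computed pointwise.

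(b) Representable presheaves are models. We regard $\mathcal C$ as a full subcategory of $\mathcal T\text{-}\mathsf{Mod}$, and elements of $A(C)$ as arrows $C\to A$. By the Yoneda lemma and (a), $\mathcal C$ is dense and consists of compact objects.

(c) Definition 2.2 then says that the inclusion $\mathcal C\hookrightarrow\mathcal T\text{-}\mathsf{Mod}$ preserves $0$ and codisplay pushouts.

### 2.2 The weak factorization system on models

**Definition 2.4.** A map $f:A\to B$ of presheaves on $\mathcal C$ is *full* if it has the right lifting property against all codisplay maps $I\to J$, that is, if all the functions

$$A(J)\longrightarrow A(I)\times_{B(I)}B(J)\tag{2.2}$$

are surjective. A map of models is an *extension* if it has the left lifting property against all full maps of models.

By Theorem A.1, extensions and full maps form a w.f.s. on $\mathcal T\text{-}\mathsf{Mod}$. Taking $I=0$ in (2.2) shows that *full maps of models are pointwise surjective*.

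## 3 $(\mathsf E,\mathsf F)$-categories and the biadjunction

**Definition 3.1.** An *$(\mathsf E,\mathsf F)$-category* consists of an l.f.p. category $\mathcal L$ and a w.f.s. on it, with left maps called *extensions* and right maps called *full*. In the 2-category $\mathsf{EFCat}$ of these, the 1-cells are the functors that preserve small limits, filtered colimits and full maps, and the 2-cells are all natural transformations.

An object $X\in\mathcal L$ is a *$0$-extension* if $0\to X$ is an extension. The compact $0$-extensions span a full subcategory $\mathfrak C(\mathcal L)$. It is essentially small, and we tacitly replace it by an equivalent small category where necessary.

**Remarks 3.2.**

(a) Compact objects are closed under finite colimits and retracts. Extensions include the isomorphisms and are closed under composition, pushout and retracts. Hence $\mathfrak C(\mathcal L)^{\mathsf{op}}$ is a Cauchy complete clan, with the extensions as codisplay maps. The initial object and the codisplay pushouts of $\mathfrak C(\mathcal L)$ are computed in $\mathcal L$.

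(b) Restriction along a clan morphism preserves models and their pointwise limits and filtered colimits. By (2.2) it also preserves full maps. So we have a 2-functor $(-)\text{-}\mathsf{Mod}:\mathsf{Clan}^{\mathsf{op}}\to\mathsf{EFCat}$, where $\mathsf{op}$ reverses the 1-cells.

**Proposition 3.3.** *For a clan $\mathcal T$ and an $(\mathsf E,\mathsf F)$-category $\mathcal L$, sending $G$ to the functor $G_N:X\mapsto\mathcal L(G-,X)$ defines an equivalence*

$$\mathsf{Clan}(\mathcal T,\mathfrak C(\mathcal L)^{\mathsf{op}})\;\simeq\;\mathsf{EFCat}(\mathcal L,\mathcal T\text{-}\mathsf{Mod}),$$

*which is 2-natural in $\mathcal T$. Thus $\mathfrak C(-)^{\mathsf{op}}$ extends to a left biadjoint of $(-)\text{-}\mathsf{Mod}$.*

*Proof.* By (A3), a functor $\mathcal L\to\mathsf{Set}$ preserves small limits and filtered colimits if and only if it is represented by a compact object. Apply this at each object of $\mathcal T$. By the Yoneda lemma, $G\mapsto G_N$ is then an equivalence from the functors $\mathcal T\to\mathcal L^{\mathsf{op}}$ whose values are compact in $\mathcal L$, to the functors $\mathcal L\to[\mathcal T,\mathsf{Set}]$ preserving small limits and filtered colimits. Under this equivalence:

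- $G_N$ takes values in models if and only if $G$ preserves $1$ and pullbacks of display maps, since the functors $\mathcal L(-,X)$ preserve and jointly reflect limits.
- $G_N$ preserves full maps if and only if $G$ sends display maps to extensions, since condition (2.2) for $G_N(f)$ at a display map $p$ says that $f$ has the right lifting property against $G(p)$.

If both conditions hold then every $G(\Gamma)$ is a $0$-extension, because $\Gamma\to1$ is a display map. So by Remark 3.2(a) they hold precisely when $G$ is a clan morphism into $\mathfrak C(\mathcal L)^{\mathsf{op}}$. Naturality in $\mathcal T$ is clear from the formula for $G_N$. ∎

The unit and counit are the 1-cells corresponding to identities. The unit is therefore the *nerve*

$$N:\mathcal L\to\mathfrak C(\mathcal L)^{\mathsf{op}}\text{-}\mathsf{Mod},\qquad N(X)=\mathcal L(-,X),$$

and the counit $E:\mathcal T\to\mathfrak C(\mathcal T\text{-}\mathsf{Mod})^{\mathsf{op}}$ is the opposite of the inclusion of $\mathcal C$. This is the biadjunction of [Fre25, Proposition 4.6].

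## 4 Cauchy complete clans and the small object argument

Fix a clan $\mathcal T$, and write $\mathcal C=\mathcal T^{\mathsf{op}}$ and $\mathcal M=\mathcal T\text{-}\mathsf{Mod}$.

**Definition 4.1.** Let $C\in\mathcal C$. An arrow $C\to X$ of $\mathcal M$ is *ind-codisplay* if it is the colimit in $C/\mathcal M$ of a filtered diagram whose objects are codisplay maps $C\to D_i$.

The transition maps $D_i\to D_j$ may be arbitrary arrows under $C$.

**Proposition 4.2.** *Every arrow $C\to A$ of $\mathcal M$ with $C\in\mathcal C$ factors as an ind-codisplay map followed by a full map. In particular, every model receives a full map from a filtered colimit of representables.*

*Proof.* Theorem A.1 gives a factorization

$$C=X_0\to X_1\to\dots\to X_\lambda\to A$$

whose last arrow is full, and whose chain is continuous and consists of pushouts of codisplay maps. We show by induction that each $C\to X_\alpha$ is ind-codisplay. For $\alpha=0$ it is an identity, hence codisplay.

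The codisplay maps out of $C$ are compact in the l.f.p. category $C/\mathcal M$ by Lemma A.2(i). So ind-codisplay maps are closed under filtered colimits by Lemma A.2(ii), which settles the limit ordinals.

For the successor step, let $X_{\alpha+1}=X_\alpha+_IJ$ be the pushout of a codisplay map $e:I\to J$ along $a:I\to X_\alpha$. Write $C\to X_\alpha$ as a filtered colimit of codisplay maps $(C\to D_i)_{i\in\mathbb I}$. As $I$ is compact, $a$ factors through some $D_k$. The category $k/\mathbb I$ is filtered and its projection to $\mathbb I$ is final. After reindexing along it, we may assume that $a$ is the colimit of a compatible family of arrows $I\to D_i$. Pushout along $e$ is a left adjoint $I/\mathcal M\to J/\mathcal M$, so

$$X_{\alpha+1}\;\cong\;\operatorname{colim}_i\,(D_i+_IJ),$$

compatibly with the arrows from $C$. By Remark 2.3(c) the pushouts on the right can be formed in $\mathcal C$. Each $C\to D_i\to D_i+_IJ$ is then a composite of two codisplay maps, hence codisplay. This completes the induction.

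The second claim is the case $C=0$. ∎

**Theorem 4.3.** *The counit $E:\mathcal T\to\mathfrak C(\mathcal M)^{\mathsf{op}}$ is an equivalence in $\mathsf{Clan}$ whenever $\mathcal T$ is Cauchy complete.*

*Proof.* Let $e:C\to K$ be an extension with $C\in\mathcal C$ and $K$ compact. Factor it as $e=qu$, with $u:C\to X$ ind-codisplay and $q:X\to K$ full. Lifting $e$ against $q$ gives $s:K\to X$ with $se=u$ and $qs=\mathrm{id}$. By Lemma A.2(i), $e$ is compact in $C/\mathcal M$. Hence $s:e\to u$ factors through one of the codisplay maps of which $u$ is the colimit, and $e$ is a retract of that codisplay map in $C/\mathcal M$.

For $C=0$, this shows that every compact $0$-extension is a retract of an object of $\mathcal C$. It is thus isomorphic to one, since idempotents split in $\mathcal C$. For $K\in\mathcal C$, it shows that every extension between objects of $\mathcal C$ is codisplay, since codisplay maps are closed under retracts.

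So the fully faithful clan morphism $E$ is essentially surjective and reflects display maps. It therefore has a quasi-inverse which is a clan morphism. ∎

**Remarks 4.4.**

(a) The successor step of Proposition 4.2 also occurs in the proof of [MRV14, Theorem 4.11], and the retract argument of Theorem 4.3 in that of [MRV14, Lemma 4.18]. There the induction constructs a nested sequence of 'good' diagrams indexed by well-founded posets. Ours only propagates a property, and Lemma A.2(ii) removes any need to relate the diagrams at different stages. This relies on every limit ordinal being filtered, so it does not reprove the results of [MRV14] for uncountable cardinals.

(b) Related closure properties under pushout and transfinite composition were proved by Barnea and Schlank [BS15] for ind-completions of categories with all finite colimits.

## 5 Clan-algebraic categories

**Definition 5.1.** An $(\mathsf E,\mathsf F)$-category $\mathcal L$ is *clan-algebraic* if it satisfies the following conditions.

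- **(D)** $\mathfrak C(\mathcal L)$ is dense in $\mathcal L$.
- **(CG)** An arrow is full as soon as it has the right lifting property against the extensions between objects of $\mathfrak C(\mathcal L)$.
- **(FQ)** If both components of an equivalence relation $\langle r_0,r_1\rangle:R\rightarrowtail A\times A$ are full, then their coequalizer is full and has $R$ as its kernel pair.

These categories span a full sub-2-category $\mathsf{ClanAlg}$ of $\mathsf{EFCat}$.

The next two proofs use that a surjection of sets, or a pointwise surjection of presheaves, is the coequalizer of its kernel pair.

**Theorem 5.2.** *The models of any clan $\mathcal T$ form a clan-algebraic category.*

*Proof.* The full subcategory $\mathfrak C(\mathcal T\text{-}\mathsf{Mod})$ contains the dense subcategory $\mathcal C$, which gives (D) by (A5). Its extensions include the codisplay maps, which gives (CG).

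For (FQ), let $R$ be an equivalence relation on a model $A$ with full components $r_0,r_1$. Let $q:A\to Q$ be the pointwise quotient. In presheaves, $q$ is the coequalizer of $r_0,r_1$ and has kernel pair $R$. So it suffices to show that $q$ is full and that $Q$ is a model.

A lifting problem for $q$ against a codisplay map $e:I\to J$ is represented by $x\in A(I)$ and $y\in A(J)$ with $(x,ye)\in R(I)$. Since $r_1$ is full, there is $(y',y)\in R(J)$ with $y'e=x$. Then $y'$ solves the problem, so $q$ is full.

Clearly $Q(0)$ is a singleton. Given a codisplay pushout $P=D+_IJ$ as in (2.1), put $\Phi(X)=X(D)\times_{X(I)}X(J)$ for any presheaf $X$, and consider the comparison maps

$$\begin{array}{ccccc}
R(P)&\rightrightarrows&A(P)&\longrightarrow&Q(P)\\
\big\downarrow&&\big\downarrow&&\big\downarrow\\
\Phi(R)&\rightrightarrows&\Phi(A)&\longrightarrow&\Phi(Q).
\end{array}$$

The function $\Phi(q)$ is surjective: given $(z,w)\in\Phi(Q)$, lift $z$ to $x\in A(D)$, and then use fullness of $q$ to lift $w$ to $y\in A(J)$ with $ye=xa$. As $\Phi$ preserves limits, each row is a surjection together with its kernel pair, hence a coequalizer. The first two vertical maps are bijective because $R$ and $A$ are models, and therefore so is the third. ∎

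**Theorem 5.3.** *The unit $N:\mathcal L\to\mathfrak C(\mathcal L)^{\mathsf{op}}\text{-}\mathsf{Mod}$ is an equivalence in $\mathsf{EFCat}$ whenever $\mathcal L$ is clan-algebraic.*

*Proof.* Write $\mathcal C=\mathfrak C(\mathcal L)$ and $\mathcal M=\mathcal C^{\mathsf{op}}\text{-}\mathsf{Mod}$. The functor $N$ is fully faithful by (D), preserves limits and filtered colimits, and restricts to the Yoneda embedding on $\mathcal C$. We may thus identify $\mathcal L$ with a replete full subcategory of $\mathcal M$ which contains $\mathcal C$ and is closed under limits and filtered colimits. By (CG), an arrow of $\mathcal L$ is full in $\mathcal L$ if and only if it is full in $\mathcal M$. So it only remains to show that every model lies in $\mathcal L$.

By Proposition 4.2, every model $A$ admits a full map $q:X\to A$ with $X\in\mathcal L$. We claim that for any such map,

$$X\times_AX\in\mathcal L\quad\Longrightarrow\quad A\in\mathcal L.\tag{5.1}$$

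Indeed, $X\times_AX$ is then an equivalence relation in $\mathcal L$, and its components are full because they are pullbacks of $q$. By (FQ) it is the kernel pair of a full map $q':X\to Q$ in $\mathcal L$. Now $q$ and $q'$ are pointwise surjections with the same kernel pair, so $A\cong Q$.

We apply (5.1) twice. First suppose that $A$ is a subobject in $\mathcal M$ of some $B\in\mathcal L$. Then $X\times_AX=X\times_BX$ is a limit of objects of $\mathcal L$, and so $A\in\mathcal L$. Thus $\mathcal L$ is closed under subobjects.

Now let $A$ be arbitrary. Then $X\times_AX$ is a subobject of $X\times X\in\mathcal L$. It therefore lies in $\mathcal L$, and so does $A$. ∎

The duality follows.

**Theorem 5.4** (Frey). *The biadjunction $\mathfrak C(-)^{\mathsf{op}}\dashv(-)\text{-}\mathsf{Mod}$ between $\mathsf{EFCat}$ and $\mathsf{Clan}^{\mathsf{op}}$ restricts to a biequivalence*

$$\mathsf{Clan}_{\mathsf{cc}}^{\mathsf{op}}\;\simeq\;\mathsf{ClanAlg}.$$

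*Its counit is an equivalence exactly at the Cauchy complete clans, and its unit exactly at the clan-algebraic categories.*

*Proof.* By Remark 3.2(a) and Theorem 5.2, the two biadjoints take values in Cauchy complete clans and clan-algebraic categories respectively. So the biadjunction restricts to these full sub-2-categories, where its counit and unit are equivalences by Theorems 4.3 and 5.3. They are equivalences nowhere else, since Cauchy completeness and clan-algebraicity are invariant under equivalence in $\mathsf{Clan}$ and $\mathsf{EFCat}$. ∎

**Remarks 5.5.**

(a) Covering an object and then covering the kernel pair of the cover is a classical device. It is familiar from Giraud's theorem, from exact completions [CV98], and from the characterization of algebraic categories [ARV10] on which Frey modelled Definition 5.1. Those arguments take place in exact categories. The proof of Theorem 5.3 gets by with (FQ) because every relation in it is the kernel pair of a full map of $\mathcal M$.

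(b) Frey's nice diagrams express, using $0$-extensions alone, that a pair of arrows covers an equivalence relation with full components. This is what allows him to transport the relation along the left adjoint of $N$. We never use that adjoint. The object $X\times_AX$ is such a relation from the outset, and the only question is whether it belongs to $\mathcal L$.

## Appendix A. Locally finitely presentable categories and Quillen's small object argument

An object $K$ of a cocomplete, locally small category $\mathcal L$ is *compact* if $\mathcal L(K,-)$ preserves filtered colimits. A small full subcategory is *dense* if its nerve functor is fully faithful, or equivalently if every object is the colimit of the canonical diagram of arrows into it from the subcategory. The category $\mathcal L$ is *l.f.p.* if it has a small dense subcategory of compact objects. We use the following standard facts.

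- **(A1)** The set-valued functors on a small category which send a given set of finite cones to limit cones form an l.f.p. category. It is closed under limits and filtered colimits in the functor category [AR94, Section 1.C].
- **(A2)** The compact objects of an l.f.p. category $\mathcal L$ form an essentially small dense subcategory $\mathcal K$, closed under finite colimits and retracts. In particular $\mathcal K/X$ is filtered for every $X\in\mathcal L$ [AR94, Section 1.A].
- **(A3)** A functor between l.f.p. categories which preserves small limits and filtered colimits has a left adjoint [AR94, Theorem 1.66]. If its codomain is $\mathsf{Set}$, it is therefore representable.
- **(A4)** Every coslice $C/\mathcal L$ of an l.f.p. category is l.f.p. [AR94, Proposition 1.57]. Its filtered colimits are computed in $\mathcal L$.
- **(A5)** A full subcategory which contains a dense full subcategory is dense [Kel82, Theorem 5.13].

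A *weak factorization system* consists of two classes of arrows, the left and right maps, each of which is determined by the lifting property against the other, such that every arrow factors as a left map followed by a right map. Both classes contain the isomorphisms and are closed under composition and retracts. Left maps are stable under pushout, and right maps under pullback.

**Theorem A.1** (Small object argument [Hov99, Theorem 2.1.14]). *Let $S$ be a set of arrows between compact objects of an l.f.p. category, and let $\mathsf F$ be the class of arrows with the right lifting property against $S$. Every arrow factors as $X_0\to X_\lambda\to A$, where the second map is in $\mathsf F$ and the first is the composite of an ordinal-indexed chain $(X_\alpha)_{\alpha\le\lambda}$ such that*

- *each $X_\alpha\to X_{\alpha+1}$ is a pushout of a member of $S$, and*
- *the chain is continuous, meaning that $X_\alpha=\operatorname{colim}_{\beta<\alpha}X_\beta$ at limit ordinals $\alpha$.*

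*In particular, $\mathsf F$ is the right class of a w.f.s.*

**Lemma A.2.** *Let $\mathcal L$ be an l.f.p. category.*

(i) *An arrow $e:C\to K$ between compact objects is a compact object of $C/\mathcal L$.*

(ii) *If $\mathcal D$ is a small full subcategory of compact objects, then the class of filtered colimits of diagrams in $\mathcal D$ is closed under filtered colimits.*

*Proof.* (i) Naturally in $u:C\to X$ we have

$$(C/\mathcal L)(e,u)\;\cong\;1\times_{\mathcal L(C,X)}\mathcal L(K,X),$$

where $1\to\mathcal L(C,X)$ picks out $u$. All three terms of the pullback preserve filtered colimits in $u$, and filtered colimits commute with pullbacks in $\mathsf{Set}$.

(ii) We claim that $X$ belongs to the class if and only if every arrow from a compact object to $X$ factors through an object of $\mathcal D$. Necessity follows from compactness. Conversely, the condition says that every object of the filtered category $\mathcal K/X$ of (A2) maps to an object of the full subcategory $\mathcal D/X$. Such a subcategory is filtered and final, so $X$ is the filtered colimit of $\mathcal D/X\to\mathcal L$.

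The condition is inherited by filtered colimits, since an arrow from a compact object into such a colimit factors through one of its terms. ∎

**Remark A.3.** Neither part is new. Part (i) appears with a longer proof in [Fre25, Lemma 5.7]. Part (ii) is a basic property of ind-objects, and the criterion in its proof is known in module theory from Lenzing [Len83].
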